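\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cI}{{\cal I}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Derivation of the Gross-Pitaevskii Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
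\maketitle

\begin{abstract}
Let $N$ bosons on the three dimensional unit torus repel each other
through the potential $N^2V(N(x_i-x_j))$, which is cut off when a
third particle comes near the pair. Erd\H os, Schlein and Yau showed
that, if $V$ is small and the second moment of the energy is of order
$N^2$, then the limit points of the $k$-particle density matrices
solve the Gross-Pitaevskii (GP) hierarchy. We give a short proof of
this theorem. The two-body correlations are built into the
observable, so that no estimate on second derivatives of the wave
function is needed. The scattering length is identified from the
conservation of energy alone, and the second moment enters only once,
in a bound on the limit points. The proof requires no smallness of
$V$, gives compactness in trace norm, and also covers the Hamiltonian
without the cutoff.
\end{abstract}

\section{Introduction}

In a Bose-Einstein condensate almost all particles share one wave
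function $u_t$. According to Gross \cite{G} and Pitaevskii \cite{P},
it evolves by
\begin{equation}\label{eq:GP}
i\partial_t u_t=-\Delta u_t+8\pi a_0|u_t|^2u_t ,
\end{equation}
so that the interaction is seen only through its scattering length
$a_0$. To recall this notion, let $V\ge0$ be a smooth, radial,
compactly supported function on $\bR^3$. There is a smooth radial
function $f$ with
\begin{equation}\label{eq:f}
-\Delta f+\tfrac12Vf=0,\qquad f(x)=1-a_0/|x|\quad\text{for large }|x|,
\end{equation}
and this determines $f$ and $a_0$; see \cite[Appendix C]{LSSY}.

The many-body model behind \eqref{eq:GP} consists of $N$ bosons on the
unit torus $\Lambda$ with Hamiltonian
\begin{equation}\label{eq:H}
H=-\sum_{j=1}^N\Delta_j+\sum_{i<j}V_N(x_i-x_j),\qquad V_N(x)=N^2V(Nx).
\end{equation}
Let $\gamma^{(k)}_{N,t}$ be the $k$-particle density matrix of the wave
function at time $t$, normalized to have trace one. Its limit points
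as $N\to\infty$ should solve the GP hierarchy
\begin{equation}\label{eq:GPH}
i\partial_t\gamma^{(k)}_t=\sum_{j=1}^k\big[-\Delta_j,\gamma^{(k)}_t\big]
+8\pi a_0\sum_{j=1}^k\tr_{k+1}\big[\delta(x_j-x_{k+1}),\gamma^{(k+1)}_t\big],
\end{equation}
whose factorized solutions are given by \eqref{eq:GP}. The difficulty
is that $NV_N$ tends to $(\int V)\delta$ and not to $8\pi a_0\delta$.
The correct constant is produced by correlations on the scale $1/N$,
which are invisible in the limit.

The first derivation of \eqref{eq:GPH} in this scaling is due to
Erd\H os, Schlein and Yau \cite{ESY1}. It concerns small $V$ and a
modified Hamiltonian $\wt H$, in which a pair interaction is cut off
near any third particle. The wave function is divided by an
approximate ground state, and the second derivatives of the quotient
are bounded by $\wt H^2$. The same authors later treated $H$ itself on
$\bR^3$ and obtained \eqref{eq:GP}. For small $V$ they divided by a
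single factor $f(N(x_1-x_2))$ \cite{ESY2}, and for large $V$ they used
the two-body wave operator and its $L^p$ bounds \cite{ESY3}. Chen and
Holmer \cite{CH} derived \eqref{eq:GPH} from an assumed bound on mixed
derivatives of the density matrices with the correlations divided out.
All these proofs rest on estimates of second or higher order at
finite $N$.

A different line of work, by Pickl \cite{Pi}, Benedikter, de Oliveira
and Schlein \cite{BOS}, Brennecke and Schlein \cite{BS}, and Brennecke
and Kroschinsky \cite{BK}, starts from a condensate and compares it
with a given solution of \eqref{eq:GP}. It yields rates of
convergence, but it treats neither $\wt H$ nor the general initial
data of \cite{ESY1}.

Here we prove the theorem of \cite{ESY1} using only first derivatives
of the wave function. We multiply the observable on both sides by a
bounded Lipschitz function $g$, which carries the correlations between
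the $k$ observed particles and those other particles that are
isolated. One integration by parts then produces $8\pi a_0$. The cutoff
in $\wt H$ is never differentiated. Besides \eqref{eq:f}, we use only
textbook facts such as the Sobolev, Poincar\'e and Hardy inequalities.

Several ingredients have a history. Correcting a test function by a
cell solution is Tartar's method of oscillating test functions, in the
form used by Cioranescu and Murat \cite{CM} for perforated domains. In
the dynamics of Bose gases, functionals corrected by the scattering
solution were introduced by Pickl \cite{Pi} and are central in
\cite{BK}; these are the closest precedents for our observable. Trading
$V_N$ for a softer potential around well separated particles goes back
to Dyson \cite{Dy} and Lieb and Yngvason \cite{LY}. Small exceptional
sets are removed by the Sobolev inequality as in \cite{LS,Pi}. The use
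of the second moment of the energy to control mixed derivatives is due
to Erd\H os and Yau \cite{EY}, and the idea of asking for such
regularity only of the limit points is in \cite{ESY1}. What we add is
the choice of $g$, which lets the energy bound control every error,
and a direct proof of the regularity of the limit.

\section{Definition of the Model and the Main Result}

We write $\alpha\ll\beta$ if $\alpha/\beta=O(N^{-c})$ for some $c>0$,
and we always take $N$ large. On $\Lambda$, $|x|$ is the distance to the
origin, and functions on $\bR^3$ with small support are regarded as
functions on $\Lambda$. We abbreviate $V_{ij}=V_N(x_i-x_j)$,
$w_{ij}=w(x_i-x_j)$, and so on. Fix two lengths with
\begin{equation}\label{eq:scales}
N^{-1}\ll\ell_1\ll\ell,\qquad N^{-1/2}\ll\ell\ll N^{-1/3}.
\end{equation}
This includes all choices allowed in \cite{ESY1}, where it is required
among other things that $N^{-1}\ll\ell_1\ll\ell$,
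$N^{-1}\ell_1\ll\ell^4$ and $\ell^5\ll N^{-2}$.

\subsection{The Modified Hamiltonian}

The following definitions are those of \cite{ESY1}. Let $e_\kappa$ and
$\ph_\kappa$ be the lowest Neumann eigenvalue and eigenfunction of
$-\Delta+\frac12V_N$ on the ball $|x|\le\kappa$. Normalize $\ph_\kappa$ to
be $1$ on the boundary and extend it by $1$. Given a probability
measure $\mu$ on $[\ell_1/2,3\ell_1/2]$, set
\[
1-w=\int\ph_\kappa\,\mu(\rd\kappa),\qquad
q(x)=\frac{1}{1-w(x)}\int e_\kappa 1(|x|\le\kappa)\ph_\kappa(x)\,\mu(\rd\kappa).
\]
Both $w$ and $q$ vanish for $|x|>3\ell_1/2$. Fix $\e>0$, put
$h(x)=\exp(-\sqrt{|x|^2+\ell^2}/\ell)$, and define
\begin{gather*}
F_{ij}=\prod_{m\ne i,j}e^{-\ell^{-\e}(h_{im}+h_{jm})},\qquad
G_i=1-\sum_{j\ne i}w_{ij}F_{ij},\\
M_{ij}=\tfrac12F_{ij}\big(G_i^{-1}+G_j^{-1}\big).
\end{gather*}
We check in the Appendix that $G_i\ge c>0$. The modified Hamiltonian is
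\begin{equation}\label{eq:Ht}
\wt H=H-\sum_{i\ne j}\big(\tfrac12V_{ij}-q_{ij}\big)\big[1-(1-w_{ij})M_{ij}\big].
\end{equation}

\subsection{The Topology}

For a family of kernels $\Gamma=\{\gamma^{(k)}\}_{k\ge1}$ let
$\|\Gamma\|_\nu=\sum_k\nu^{-k}\|\gamma^{(k)}\|_{L^2(\Lambda^k\times\Lambda^k)}$,
and let $B^{(\nu)}_-$ be the unit ball for this norm. Its weak* topology
is given by the metric
$\rho(\Gamma,\Gamma')=\sum_i2^{-i}|\la J_i,\Gamma-\Gamma'\ra|$, where
$\{J_i\}$ is dense in the unit ball of the predual. On
$C([0,T],B_-^{(\nu)})$ one uses
$\wh\rho(\Gamma,\Gamma')=\sup_t\rho(\Gamma_t,\Gamma'_t)$. We shall only
need that $\rho(\Gamma,\Gamma')\le\|\Gamma-\Gamma'\|_\nu$.

\subsection{The Main Result}

We write $X=(x_1,\dots,x_k)$, $X'=(x_1',\dots,x_k')$ and
$Y=(x_{k+1},\dots,x_N)$. The density matrices of $\psi_{N,t}$ are
\[
\gamma^{(k)}_{N,t}(X;X')=\int\psi_{N,t}(X,Y)\overline{\psi_{N,t}(X',Y)}\,\rd Y ,
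\]
with $\gamma^{(k)}_{N,t}=0$ for $k>N$, and
$\Gamma_{N,t}=\{\gamma^{(k)}_{N,t}\}_{k\ge1}$.

\begin{theorem}\label{thm:main}
Let $V\ge0$ be smooth, radial and compactly supported. Assume
\eqref{eq:scales}, and fix $T>0$ and $\nu\ge2$. Let
$\psi_{N,t}=e^{-it\wt H}\psi_{N,0}$, where $\psi_{N,0}\in L^2(\Lambda^N)$ is
symmetric and normalized, and
\begin{equation}\label{eq:hyp}
\la\psi_{N,0},\wt H\psi_{N,0}\ra\le C_1N,\qquad
\|\wt H\psi_{N,0}\|^2\le C_2N^2 .
\end{equation}
\begin{itemize}
\item[i)] The sequence $\Gamma_{N,t}$ is relatively compact in
$C([0,T],B_-^{(\nu)})$ with respect to $\wh\rho$. If a subsequence
converges to $\{\gamma^{(k)}_{\infty,t}\}_{k\ge1}$, then each
$\gamma^{(k)}_{N,t}$ converges along it in trace norm, uniformly in $t$.
\end{itemize}
Every limit point has the following properties for all $t\in[0,T]$ and
$k\ge1$.
\begin{itemize}
\item[ii)] For $1\le i<j\le k$,
$\;\tr\,(1-\Delta_i)(1-\Delta_j)\gamma^{(k)}_{\infty,t}\le(1+\sqrt{C_2})^2$.
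\item[iii)] $\gamma^{(k)}_{\infty,t}\ge0$ and $\tr\gamma^{(k)}_{\infty,t}=1$.
\item[iv)] Let $\vartheta\in C_0^\infty(\bR^3)$, $\int\vartheta=1$ and
$\vartheta_\alpha=\alpha^{-3}\vartheta(\cdot/\alpha)$. For $j\le k$ the limit
\[
\lim_{\alpha,\alpha'\to0}\int\vartheta_\alpha(y'-y)\vartheta_{\alpha'}(y-x_j)
\gamma^{(k+1)}_{\infty,t}(X,y;X',y')\,\rd y\,\rd y'
\]
exists in $L^1(\Lambda^k\times\Lambda^k)$ and does not depend on
$\vartheta$. It defines $\gamma^{(k+1)}_{\infty,t}(X,x_j;X',x_j)$. The same
holds with $x_j'$ in place of $x_j$.
\item[v)] Let $J^{(k)}\in W^{2,\infty}(\Lambda^k\times\Lambda^k)$ and write
$(J^{(k)},\gamma)=\int J^{(k)}(X;X')\gamma(X;X')\,\rd X\rd X'$. Then
\begin{align*}
\big(J^{(k)},\gamma^{(k)}_{\infty,t}\big)={}&\big(J^{(k)},\gamma^{(k)}_{\infty,0}\big)
-i\sum_{j=1}^k\int_0^t\rd s\,\big((-\Delta_j+\Delta_j')J^{(k)},\gamma^{(k)}_{\infty,s}\big)\\
&-8\pi ia_0\sum_{j=1}^k\int_0^t\rd s\,\Big(J^{(k)},\,
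\gamma^{(k+1)}_{\infty,s}(X,x_j;X',x_j)\\
&\hspace{48mm}-\gamma^{(k+1)}_{\infty,s}(X,x_j';X',x_j')\Big).
\end{align*}
\end{itemize}
The same statements hold with $H$ in place of $\wt H$.
\end{theorem}

\begin{remark}
This contains Theorem 2.1 of \cite{ESY1}. There
$\|V\|_1+\|V\|_\infty$ is assumed small, the bound in ii) is $C^k$, iii)
is stated for $k\le2$, and the limit in iv) is taken weakly in
$W^{-1,1}$. We have normalized the mollifiers to have integral one. As
in that theorem, nothing is asserted about uniqueness for
\eqref{eq:GPH}.
\end{remark}

Section \ref{sec:idea} outlines the argument. Sections
\ref{sec:structure}--\ref{sec:energy} prepare the estimates on the
interaction. The central computation is in Section \ref{sec:reg}. The
delta function is treated in Section \ref{sec:delta}, and the theorem
is proved in Section \ref{sec:proof}.

\section{Idea of the Proof}\label{sec:idea}

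Take $k=1$ and an observable $J$ with a smooth kernel. Whatever $\psi$
looks like, $J\psi$ is smooth in $x_1$ and has no short scale structure
in $x_1-x_j$. We can therefore insert the correct structure by hand.
We replace $J$ by $gJg$, where $g=f(N(x_1-x_j))$ when $x_1$ is very near
an isolated particle $x_j$, and $g=1$ away from such particles. The
expectation of $J$ hardly changes. In its time derivative, however,
$V_N$ is replaced by $(-2\Delta+V_N)g$. By \eqref{eq:f} this vanishes
near $x_j$. It is supported where $g$ is glued to $1$, at a distance
$r\approx N^{-1}\log N$, and there its integral is $8\pi a_0/N$.

Two things remain. The cancellation fails if $x_j$ is not isolated,
but this event has small probability. Also, the new potential is still
an approximate delta function on the short scale $r$. For one pair it
could not be smoothed with first derivatives only. For the average
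over all pairs it can, because the charges have self-energy of total
size $1/(Nr)\to0$, and their mutual Coulomb energy is controlled by
Hardy's inequality.

\section{Structure of the Interaction}\label{sec:structure}

We first remove the exponential tails from \eqref{eq:Ht}. Put
\[
R=\ell(\log N)^2,\qquad \tau=N^{1/3}\ell\ll1,\qquad\text{so that}\quad
NR^3=\tau^3(\log N)^6 .
\]
For distinct $i,j,m$ let $d=\min(|x_m-x_i|,|x_m-x_j|)$ and
\[
p^m_{ij}=\begin{cases}0,& d\le\ell,\\
e^{-\ell^{-\e}(h_{im}+h_{jm})},&\ell<d<R,\\ 1,& d\ge R,\end{cases}
\qquad\qquad \wh F_{ij}=\prod_{m\ne i,j}p^m_{ij}.
\]
With a sufficiently large constant $C$, let
$P=C\big(V_N+N^{-1}\ell_1^{-3}1(|x|\le2\ell_1)\big)$. This function is
supported in $|x|\le2\ell_1$, and
\begin{equation}\label{eq:P}
\|P\|_1\le C/N,\qquad\|P\|_{3/2}\le C .
\end{equation}

\begin{lemma}\label{lm:red}
There is a function $v$ on $\Lambda\times[0,1]$, even in $x$, with
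\begin{equation}\label{eq:v}
\begin{gathered}
v(x,1)=V_N(x),\qquad 0\le v(x,s)\le P(x),\\
|v(x,s)-v(x,s')|\le P(x)|s-s'|,
\end{gathered}
\end{equation}
such that the operator
\[
\wh H=-\sum_j\Delta_j+U,\qquad U=\sum_{i<j}U_{ij},\qquad
U_{ij}=v(x_i-x_j,\wh F_{ij}),
\]
satisfies $\|\wt H-\wh H\|\to0$ as $N\to\infty$.
\end{lemma}

This is a direct check, given in the Appendix. By Duhamel's formula,
$\|e^{-it\wt H}-e^{-it\wh H}\|\le T\|\wt H-\wh H\|$ on $[0,T]$. Moreover
\eqref{eq:hyp} holds for $\wh H$ with constants $C_1+o(1)$ and
$C_2+o(1)$. It is therefore enough to prove the theorem for $\wh H$,
with any $v$ satisfying \eqref{eq:v}. The choice $v(x,s)=V_N(x)$ gives
$H$.

From now on $\psi=e^{-it\wh H}\psi_{N,0}$. Conservation of energy, the
symmetry of $\psi$ and $U_{ij}\ge0$ give
\begin{equation}\label{eq:energy}
\|\nabla_j\psi\|^2\le C,\qquad\int U_{ij}|\psi|^2\le C/N .
\end{equation}
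Integrals without a measure are over $\Lambda^N$, and $\nabla$ is the
gradient in all variables. Constants may depend on $V$, $C_1$, $k$ and
the observable, but not on $N$, $t$ or the parameter $\beta$ below. All
terms $o(1)$ are uniform in $t$.

\section{Hardy Type and Sobolev Type Inequalities}\label{sec:hardy}

By the H\"older and Sobolev inequalities, a set $\Omega\subset\Lambda$
satisfies $\int_\Omega|\ph|^2\le C|\Omega|^{2/3}\|\ph\|^2_{H^1(\Lambda)}$.
Applying this in the variable $x_j$ to a union of at most $N$ balls,
and using \eqref{eq:energy}, we get for every $j$ and $\lambda>0$
\begin{equation}\label{eq:sob}
\int 1\Big(\min_{m\ne j}|x_j-x_m|\le\lambda\Big)|\psi|^2\le C(N\lambda^3)^{2/3}.
\end{equation}
The next lemma is needed only because of the cutoff. It controls $P$
where the potential energy does not.

\begin{lemma}\label{lm:hardy}
Let $I_{jm}$ be the set of configurations in which at most $k$ particles
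other than $j$ and $m$ lie within distance $\ell$ of $x_m$. Then
\[
\int_{I_{jm}}P_{jm}|\psi|^2\le\frac{C}{N\tau}.
\]
\end{lemma}

\begin{proof}
Take $j=1$. Fix $x_2,\dots,x_N$ and regard $\psi$ as a function $\ph$ of
$x=x_1$. The condition $I_{1m}$ does not involve $x_1$. For each $m$ for
which it holds, let $B_m$ be the ball of radius $\ell/2$ about $x_m$, and
let $c_m$ be the mean of $\ph$ on $B_m$. The function $P(x-x_m)$ is
supported in $B_m$. By \eqref{eq:P} and the scale invariant
Poincar\'e-Sobolev inequality on balls,
\begin{align*}
\int_\Lambda P(x-x_m)|\ph|^2\,\rd x
&\le2\|P\|_{3/2}\|\ph-c_m\|_{L^6(B_m)}^2+2\|P\|_1|c_m|^2\\
&\le C\int_{B_m}\big(|\nabla\ph|^2+\tau^{-3}|\ph|^2\big)\rd x .
\end{align*}
No point lies in more than $k+1$ of these balls, and their union has
volume at most $CN\ell^3=C\tau^3$. The sum over $m$ is therefore at most
$C(1+\tau^{-3}\tau^2)\|\ph\|_{H^1}^2$. Integrate over $x_2,\dots,x_N$ and
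use \eqref{eq:energy}. By symmetry the $N-1$ values of $m$ contribute
equally.
\end{proof}

\section{Energy Estimate}\label{sec:energy}

Fix $k$ and define
\[
\xi(Y)=\Big(\int|\psi(X,Y)|^2\,\rd X\Big)^{1/2}.
\]
If $J$ acts on the variables $X$ and has a bounded kernel, then
$|J\psi|\le C\xi$ pointwise. As $|\Lambda|=1$, $\xi^2$ is a probability
density on $\Lambda^N$. Under it, $X$ is uniformly distributed and
independent of $Y$, while $Y$ has the same law as under $|\psi|^2$. We
estimate potential terms by the Schwarz inequality
\begin{equation}\label{eq:CS}
\int|Z||\psi|\,\xi\le\Big(\int|Z||\psi|^2\Big)^{1/2}\Big(\int|Z|\,\xi^2\Big)^{1/2}.
\end{equation}

Let $U^{[k]}\ge0$ be the potential energy of the particles $k+1,\dots,N$
in the absence of the first $k$:
\[
U^{[k]}(Y)=\sum_{k<j<m}v\big(x_j-x_m,\wh F^{[k]}_{jm}\big),\qquad
\wh F^{[k]}_{jm}=\prod_{n>k,\ n\ne j,m}p^n_{jm}.
\]
We write
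\begin{equation}\label{eq:D}
D=U-U^{[k]}=\sum_{i\le k}\sum_{j>i}U_{ij}+E .
\end{equation}
Thus $E$ is the effect of the first $k$ particles on the cutoffs of the
other pairs. It vanishes for the Hamiltonian $H$.

\begin{lemma}\label{lm:D}
For $i\le k$ and $j>i$ we have
\[
\int U_{ij}|\psi|\,\xi\le C/N,\qquad\int|E||\psi|\,\xi=o(1),\qquad
\int|D||\psi|\,\xi\le C .
\]
\end{lemma}

\begin{proof}
Integrating over $x_i$ first gives $\int U_{ij}\xi^2\le\|P\|_1\le C/N$. The
first bound follows from \eqref{eq:energy} and \eqref{eq:CS}, and the
third follows from the first two.

For the second, \eqref{eq:v} and
$1-\prod_{i\le k}p^i_{jm}\le\sum_{i\le k}(1-p^i_{jm})$ show that $|E|$ is
bounded by a sum of at most $kN^2$ terms
\[
Z=P_{jm}\wh F^{[k]}_{jm}(1-p^i_{jm}),\qquad i\le k<j<m .
\]
The last factor confines $x_i$ to a set of volume $CR^3$. The other
factors depend only on $Y$, and $\wh F^{[k]}_{jm}$ vanishes outside
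$I_{jm}$. By Lemma \ref{lm:hardy},
\[
\int Z\xi^2\le CR^3\int P_{jm}\wh F^{[k]}_{jm}|\psi|^2\le\frac{CR^3}{N\tau}.
\]
Next let $\cI=\{i\}\cup\{n>k:n\ne j,m\}$. The symmetry of $\psi$ in the
variables indexed by $\cI$ gives
\[
\int Z|\psi|^2=\frac1{N-k-1}\int P_{jm}|\psi|^2
\sum_{n\in\cI}(1-p^n_{jm})\prod_{n'\in\cI\setminus\{n\}}p^{n'}_{jm}.
\]
The sum is at most $1$, being the probability that exactly one of a
family of independent events occurs. It vanishes if two of the numbers
$p^n_{jm}$, $n\in\cI$, are zero, and hence it vanishes outside $I_{jm}$.
So $\int Z|\psi|^2\le C/(N^2\tau)$ by Lemma \ref{lm:hardy}. Now
\eqref{eq:CS} yields
\[
\int|E||\psi|\,\xi\le C(NR^3)^{1/2}\tau^{-1}=C\tau^{1/2}(\log N)^3=o(1).\qedhere
\]
\end{proof}

\section{Convergence to a Regularized Hierarchy}\label{sec:reg}

\subsection{Construction of the Corrected Observable}

Let $r=N^{-1}\log N$. Choose a smooth radial function $\zeta$ with
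$\zeta=1$ for $|x|\le1/2$ and $\zeta=0$ for $|x|\ge1$, and set
\begin{gather*}
\omega(x)=\big(1-f(Nx)\big)\zeta(x/r),\\
\delta_1=\frac1{4\pi}\Delta\frac{\zeta-1}{|x|},\qquad
\delta_\beta=\beta^{-3}\delta_1(\cdot/\beta).
\end{gather*}
The function $\delta_1$ is smooth, radial and supported in the unit
ball, and $\int\delta_1=1$ by the divergence theorem. By \eqref{eq:f} we
have $\omega=1-f(Nx)+a_0(\zeta(x/r)-1)/(N|x|)$, and therefore
\begin{equation}\label{eq:omega}
2\Delta\omega=-V_N(1-\omega)+\frac{8\pi a_0}{N}\,\delta_r .
\end{equation}
Since $|1-f|\le C(1+|x|)^{-1}$ and $|\nabla f|\le C(1+|x|)^{-2}$, we also
have
\begin{equation}\label{eq:omegab}
|\omega|\le C,\qquad\|\omega\|_2^2\le Cr/N^2,\qquad\|\nabla\omega\|_2^2\le C/N .
\end{equation}

For $j>k$ define
\[
d_j=\min_{m>k,\ m\ne j}|x_j-x_m|,\qquad\chi_j=\min\big\{1,(d_j/R-1)_+\big\}.
\]
Then $\chi_j$ is a Lipschitz function of $Y$ with $|\nabla\chi_j|\le2/R$.
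It vanishes for $d_j\le R$ and equals $1$ for $d_j\ge2R$. In the rest of
this section $\sum$ denotes the sum over all $i\le k<j$. Let
\begin{gather*}
g=1-\sum\chi_j\omega_{ij},\qquad
\bA=\sum\chi_j\nabla\omega_{ij},\\
\bB=\sum\omega_{ij}\nabla\chi_j,\qquad
b=\sum\nabla\chi_j\cdot\nabla\omega_{ij}.
\end{gather*}
Thus $\nabla g=-\bA-\bB$ and
$\dv\bA=b+2\sum\chi_j(\Delta\omega)_{ij}$.

Since $2r<R$, for each $i$ there is at most one $j$ with $d_j\ge R$ and
$|x_i-x_j|\le r$. Hence each of the four sums has at most $k$ nonzero
terms at almost every point. With \eqref{eq:omegab} this gives
$|g|\le C$ and, for almost every $Y$,
\begin{equation}\label{eq:AB}
\int|\bA|^2\rd X\le C,\qquad\int|\bB|^2\rd X\le\frac{Cr}{NR^2}\le C,\qquad
\int b^2\,\rd X\le\frac{C}{R^2}.
\end{equation}
The four sums vanish outside the set $S$ on which $|x_i-x_j|\le r$ for
some $i\le k<j$. By \eqref{eq:sob},
\begin{equation}\label{eq:S}
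\|(1-g)\psi\|\le C\|1_S\psi\|\le CN^{1/3}r=o(1).
\end{equation}

\subsection{The Evolution of the Corrected Observable}

For $0<\beta<1/8$ put
\[
\fh_\beta=-\Delta_X+8\pi a_0\sum_{i\le k}\delta_\beta(x_i-x_{k+1}).
\]
If $J$ is an operator on $L^2(\Lambda^k)$ with kernel in $W^{2,\infty}$,
then $\Delta_XJ$ and $\fh_\beta J$ are bounded.

\begin{proposition}\label{prop:main}
Let $J$ be self-adjoint with kernel in
$W^{2,\infty}(\Lambda^k\times\Lambda^k)$. For fixed $\beta$ and $N\to\infty$,
\[
\Big|\frac{\rd}{\rd t}\la g\psi,Jg\psi\ra+2\im\la\psi,\fh_\beta J\psi\ra\Big|
\le C\sqrt\beta+o(1).
\]
\end{proposition}

\begin{proof}
Let $\phi=Jg\psi$ and $\eta(Y)^2=\int(|\psi|^2+|\nabla\psi|^2)\,\rd X$. A
derivative of $\phi$ in $X$ falls on the kernel of $J$, and one in $Y$
falls on $g\psi$. By the Schwarz inequality, \eqref{eq:AB} and
\eqref{eq:energy},
\begin{equation}\label{eq:phi}
|\phi|+|\nabla_X\phi|\le C\xi,\qquad|\nabla\phi|\le C\eta,\qquad
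\int\eta^2\le CN .
\end{equation}

\medskip\noindent
{\it Step 1. Integration by parts.} The time derivative equals
$-2\im\la\wh H\psi,g\phi\ra$. The product rule gives
\begin{align*}
\la\wh H\psi,g\phi\ra={}&\int\Big(\nabla(g\bar\psi)\cdot\nabla\phi+U^{[k]}g\bar\psi\phi\Big)\\
&+\int gD\bar\psi\phi+\int(\bA+\bB)\cdot(\bar\psi\nabla\phi-\phi\nabla\bar\psi).
\end{align*}
The self-adjoint operator $J$ commutes with $\nabla_Y$ and $U^{[k]}$. By
\eqref{eq:S}, the imaginary part of the first integral is therefore
\[
\im\la g\psi,-\Delta_XJg\psi\ra=\im\la\psi,-\Delta_XJ\psi\ra+o(1).
\]
In the last integral we integrate the term
$\phi\,\bA\cdot\nabla\bar\psi$ by parts. That integral becomes
\[
2\sum\int\chi_j(\Delta\omega)_{ij}\bar\psi\phi
+\int b\,\bar\psi\phi+\int\bar\psi\,(2\bA+\bB)\cdot\nabla\phi
-\int\phi\,\bB\cdot\nabla\bar\psi .
\]
By \eqref{eq:AB}, \eqref{eq:S} and \eqref{eq:phi}, the last three terms
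are bounded by a constant times
\begin{gather*}
\|1_S\psi\|\,\|b\xi\|\le CN^{1/3}r/R,\qquad
\|1_S\psi\|\,\|(2\bA+\bB)\eta\|\le CN^{5/6}r,\\
\|\nabla\psi\|\,\|\bB\xi\|\le Cr^{1/2}/R ,
\end{gather*}
respectively. These tend to zero because $R\gg N^{-1/2}$.

Now insert \eqref{eq:omega} and \eqref{eq:D}. By Lemma \ref{lm:D}, the
term $E$ and the terms $U_{ij}$ with $i,j\le k$ contribute $o(1)$. We
conclude that
\begin{equation}\label{eq:step1}
\begin{split}
\im\la\wh H\psi,g\phi\ra=\im\Big[&\la\psi,-\Delta_XJ\psi\ra+\sum\int Z_{ij}\bar\psi\phi\\
&+\frac{8\pi a_0}N\sum\int\chi_j\delta_r(x_i-x_j)\bar\psi\phi\Big]+o(1),
\end{split}
\end{equation}
where $Z_{ij}=gU_{ij}-\chi_jV_{ij}(1-\omega_{ij})$.

\medskip\noindent
{\it Step 2. Cancellation of the singular potential.} Let $\cB_{ij}$ be
the event that $|x_n-x_m|\le2R$ for some
$n\in\{1,\dots,k,j\}\setminus\{i\}$ and some $m\notin\{i,n\}$. It does not
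involve $x_i$.

We claim that $Z_{ij}=0$ outside $\cB_{ij}$. This is clear if
$|x_i-x_j|>2\ell_1$. Otherwise every other particle is at distance more
than $2R$ from $x_j$ and more than $R$ from $x_i$, so that
$U_{ij}=V_{ij}$ and $\chi_j=1$. No other particle among the first $k$ is
near a particle with index greater than $k$, so $g=1-\omega_{ij}$. This
proves the claim.

Under the density $\xi^2$, the pairs $(n,m)$ containing an index at most
$k$ contribute $CNR^3$ to the probability of $\cB_{ij}$, because $X$ is
uniform. The remaining event $\{d_j\le2R\}$ depends only on $Y$ and has
probability at most $C(NR^3)^{2/3}$ by \eqref{eq:sob}. Since
$|Z_{ij}|\le CP_{ij}$, integration over $x_i$ gives
\[
\int|Z_{ij}|\,\xi^2\le CN^{-1}(NR^3)^{2/3}=CN^{-1}\tau^2(\log N)^4 .
\]
On the other hand $|Z_{ij}|\le C(U_{ij}+\chi_jP_{ij})$, and $\chi_j$
vanishes outside $I_{ij}$. So $\int|Z_{ij}||\psi|^2\le C/(N\tau)$ by
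\eqref{eq:energy} and Lemma \ref{lm:hardy}. From \eqref{eq:CS} we obtain
\[
\sum\int|Z_{ij}||\psi||\phi|\le C\tau^{1/2}(\log N)^2=o(1).
\]

\medskip\noindent
{\it Step 3. From the scale $r$ to the scale $\beta$.} For $r<\beta$ the
vector field
\[
e(x)=\frac{x}{4\pi|x|^3}\int_{|y|\le|x|}(\delta_r-\delta_\beta)(y)\,\rd y
\]
is supported in $|x|\le\beta$ and satisfies $\dv e=\delta_r-\delta_\beta$
and $|e(x)|\le C\min(r^{-2},|x|^{-2})$. Consequently $\|e\|_2^2\le C/r$
and
\[
\int|e(x)||e(x+y)|\,\rd x\le C\,\frac{1(|y|\le2\beta)}{|y|}\le\frac{C\beta}{|y|^2}.
\]
For $i\le k$ put $\bE_i=N^{-1}\sum_{j>k}\chi_je(x_i-x_j)$. Expand the
square and integrate over $x_i$. Hardy's inequality on $\Lambda$ and
\eqref{eq:energy} give
\[
\int|\bE_i|^2\xi^2\le\frac C{Nr}+C\beta\int\frac{|\psi|^2}{|x_{k+1}-x_{k+2}|^2}
\le\frac{C}{\log N}+C\beta .
\]
As $\chi_j$ does not depend on $x_i$, an integration by parts in $x_i$
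and \eqref{eq:phi} show that
\begin{align*}
\Big|\frac1N\sum_{j>k}\int\chi_j(\delta_r-\delta_\beta)(x_i-x_j)\bar\psi\phi\Big|
&=\Big|\int\bE_i\cdot\nabla_i(\bar\psi\phi)\Big|\\
&\le C\|\bE_i\xi\|\big(1+\|\nabla_i\psi\|\big)\le C\sqrt\beta+o(1).
\end{align*}
We may thus replace $\delta_r$ by $\delta_\beta$ in \eqref{eq:step1}.

For fixed $\beta$ the function $\delta_\beta$ is bounded. Moreover
$\|(1-\chi_j)\psi\|=o(1)$ by \eqref{eq:sob}, and $\|\phi-J\psi\|=o(1)$ by
\eqref{eq:S}. So we may also replace $\chi_j$ by $1$ and $\phi$ by
$J\psi$. The $N-k$ values of $j$ then contribute equally, and the
proposition follows.
\end{proof}

\section{Approximation of the Delta Function}\label{sec:delta}

The following lemma is a form of the trace inequality in \cite{EY}.

\begin{lemma}\label{lm:delta}
Let $\gamma\ge0$ be an operator on $L^2(\Lambda^{k+1})$, let $j\le k$, and
suppose that $\mathcal M=\tr(1-\Delta_j)(1-\Delta_{k+1})\gamma<\infty$. Then
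\[
(z,z')\longmapsto\gamma(X,x_j+z;X',x_j+z')
\]
has a version that is continuous from $\Lambda^2$ to
$L^1(\Lambda^k\times\Lambda^k)$ and bounded in norm by $C\mathcal M$. The
same holds with $x_j'$ in place of $x_j$.
\end{lemma}

\begin{proof}
Let $\|\ph\|_*=\|(1-\Delta_j)^{1/2}(1-\Delta_{k+1})^{1/2}\ph\|$. Restriction
to $x_{k+1}=x_j$ sums the Fourier coefficients of $\ph$ over all pairs
of frequencies $(p-p',p')$ in $(x_j,x_{k+1})$ with given $p$. In three
dimensions,
\[
\sum_{p'\in2\pi\mathbb Z^3}\frac1{(1+|p-p'|^2)(1+|p'|^2)}
\le\sum_{p'\in2\pi\mathbb Z^3}\frac1{(1+|p'|^2)^2}<\infty .
\]
The Schwarz inequality therefore gives
$\|\ph(X,x_j)\|_{L^2(\Lambda^k)}\le C\|\ph\|_*$.

Write $\gamma=\sum_n|\ph_n\ra\la\ph_n|$, so that
$\sum_n\|\ph_n\|_*^2=\mathcal M$. The map in question is
\[
\sum_n\ph_n(X,x_j+z)\,\overline{\ph_n(X',x_j+z')}.
\]
Translations in $x_{k+1}$ are strongly continuous isometries for
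$\|\cdot\|_*$. Hence both factors of the $n$-th term are continuous in
$(z,z')$ with values in $L^2(\Lambda^k\times\Lambda^k)$, with norm at most
$C\|\ph_n\|_*$. The series thus converges uniformly in $L^1$. The last
assertion follows from the self-adjointness of $\gamma$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Compactness}

We prove i) and iii). Let $J$ be self-adjoint with a smooth kernel.
Since $J$ commutes with $-\Delta_Y+U^{[k]}$, Lemma \ref{lm:D} gives
\[
\Big|\frac{\rd}{\rd t}\tr J\gamma^{(k)}_{N,t}\Big|
=2\big|\im\la\psi,(-\Delta_X+D)J\psi\ra\big|\le C .
\]
Let $\Pi$ be the finite rank projection $1(-\Delta_X\le L)$. The matrices
$\Pi\gamma^{(k)}_{N,t}\Pi$ are then bounded and Lipschitz in $t$,
uniformly in $N$. By \eqref{eq:energy},
\[
\tr\big|\gamma^{(k)}_{N,t}-\Pi\gamma^{(k)}_{N,t}\Pi\big|
\le2\big(\tr(1-\Pi)\gamma^{(k)}_{N,t}\big)^{1/2}\le CL^{-1/2}.
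\]
By the Arzel\`a-Ascoli theorem and a diagonal argument, every
subsequence has a further subsequence along which, for each $k$,
$\gamma^{(k)}_{N,t}$ converges in trace norm, uniformly on $[0,T]$.

The $L^2$ norm of a kernel is at most its trace norm. Hence, for
$\nu\ge2$, we have $\Gamma_{N,t}\in B^{(\nu)}_-$, and the convergence holds
in $\sup_t\|\cdot\|_\nu$ and so in $\wh\rho$. If the original subsequence
converges in $\wh\rho$, all these trace norm limits coincide with its
limit. This proves i).

Positivity, permutation symmetry, the normalization and the relation
$\tr_{k+1}\gamma^{(k+1)}=\gamma^{(k)}$ all pass to trace norm limits. In
particular iii) holds. From now on $N\to\infty$ along a convergent
subsequence.

\subsection{A-priori Estimate on the Limit Points}

We prove ii) and iv). For ii) it suffices, by the last paragraph, to
take $k=2$. Let $K=(1-\Delta)1(-\Delta\le L)$ on $L^2(\Lambda)$, and let
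$K_j$ be this operator acting on $x_j$. Use \eqref{eq:D} with $k=1$ to
write
\[
\wh H+N=\sum_{j=1}^N(1-\Delta_j)+U^{[1]}+D .
\]
The operator $K_1\ge0$ commutes with each $1-\Delta_j\ge K_j\ge0$ and with
$U^{[1]}\ge0$, and it has a bounded kernel. Lemma \ref{lm:D} therefore
gives
\[
\re\la K_1\psi,(\wh H+N)\psi\ra\ge(N-1)\la\psi,K_1K_2\psi\ra-C_L .
\]
Since $\psi$ and $\wh H\psi$ are symmetric, we can replace $K_1$ on the
left by $\bar K=N^{-1}\sum_jK_j$. The second bound in \eqref{eq:hyp} is
conserved in time, so
\begin{gather*}
\|(\wh H+N)\psi\|\le\big(1+\sqrt{C_2}+o(1)\big)N,\\
\|\bar K\psi\|^2\le\la\psi,K_1K_2\psi\ra+\|K\|^2/N .
\end{gather*}
Apply the Schwarz inequality, divide by $N$ and let $N\to\infty$. The
number $m_L=\tr K_1K_2\gamma^{(2)}_{\infty,t}$ then satisfies
$m_L\le(1+\sqrt{C_2})\sqrt{m_L}$. Part ii) follows by monotone
convergence as $L\to\infty$.

The integral in iv) equals
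\[
\int\vartheta_{\alpha'}(z)\vartheta_\alpha(z')\,
\gamma^{(k+1)}_{\infty,t}(X,x_j+z;X',x_j+z+z')\,\rd z\,\rd z' .
\]
By ii) and Lemma \ref{lm:delta} it converges in $L^1$ to the value at
$z=z'=0$, and likewise for $x_j'$. This proves iv).

\subsection{Convergence to the Gross-Pitaevskii Hierarchy}

Let $J$ be as in Proposition \ref{prop:main}. By \eqref{eq:S},
$\la g\psi,Jg\psi\ra=\tr J\gamma^{(k)}_{N,t}+o(1)$. Integrate the
proposition in time and let $N\to\infty$. Since $\fh_\beta J$ is a fixed
bounded operator, i) gives
\[
\tr J\gamma^{(k)}_{\infty,t}-\tr J\gamma^{(k)}_{\infty,0}
=-i\int_0^t\tr\big([J,\fh_\beta]\,\gamma^{(k+1)}_{\infty,s}\big)\,\rd s+O(\sqrt\beta).
\]
By linearity this holds for every $J$ with kernel in $W^{2,\infty}$. We
take $J(X';X)=J^{(k)}(X;X')$. The Laplacian in $\fh_\beta$ gives the
kinetic term in v). The $j$-th potential term gives the pairing of
$J^{(k)}$ with
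\begin{align*}
8\pi a_0\int\delta_\beta(z)\Big[&\gamma^{(k+1)}_{\infty,s}(X,x_j+z;X',x_j+z)\\
&-\gamma^{(k+1)}_{\infty,s}(X,x_j'+z;X',x_j'+z)\Big]\rd z .
\end{align*}
By ii) and Lemma \ref{lm:delta}, this kernel is bounded in $L^1$
uniformly in $s$ and $\beta$. As $\beta\to0$ it converges in $L^1$, for
each $s$, to $8\pi a_0$ times the bracket at $z=0$. Dominated
convergence in $s$ proves v) and completes the proof of Theorem
\ref{thm:main}. \qed

\appendix

\section{Properties of the Two-Body Problem and of the Cutoff}

We first show that, with $c>0$ depending only on $V$,
\begin{equation}\label{eq:wq}
c\le1-w\le2,\qquad0\le q\le CN^{-1}\ell_1^{-3}.
\end{equation}
A constant trial function gives $0\le e_\kappa\le CN^{-1}\kappa^{-3}$. The
ground state $\ph=\ph_\kappa$ is positive and radial, so the bound on $q$
follows. As a function of the radius $s\le\kappa$, $\ph$ solves
\[
(s^2\ph')'=s^2\big(\tfrac12V_N-e_\kappa\big)\ph,\qquad\ph(\kappa)=1 .
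\]
Thus $(s^2\ph'/\ph)'\le\frac12s^2V_N$, and two integrations give
\[
-\log\ph(s)\le\frac12\int_0^\infty\sigma V_N(\sigma)\,\rd\sigma
=\frac12\int_0^\infty\sigma V(\sigma)\,\rd\sigma .
\]
Similarly, $(s^2\ph')'\ge-e_\kappa s^2\max\ph$ gives
$\max\ph\le1+\frac16e_\kappa\kappa^2\max\ph$. Since
$e_\kappa\kappa^2\le C/(N\ell_1)\to0$, we get $\ph\le2$. Averaging over
$\kappa$ proves \eqref{eq:wq}.

\begin{proof}[Proof of Lemma \ref{lm:red}]
Call a quantity negligible if it is uniformly $O(N^{-n})$ for every
$n$. If a third particle lies within distance $\ell$ of $x_i$ or $x_j$,
then $F_{ij}\le\exp(-e^{-\sqrt2}\ell^{-\e})$ is negligible.

We first check that $G_i$ is bounded below. If at most one $w_{ij}$ is
nonzero, then $G_i\ge\min(1,c)$ by \eqref{eq:wq}. If two or more are
nonzero, the corresponding $F_{ij}$ are all negligible, and so is
$G_i-1$.

Now define
\[
\Theta(x,s)=\frac{(1-w(x))s}{1-w(x)s},\qquad v=V_N\Theta+2q(1-\Theta).
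\]
By \eqref{eq:wq} we have $0\le\Theta\le1$, $\Theta(x,1)=1$ and
$|\partial_s\Theta|\le C$. This gives \eqref{eq:v}. From \eqref{eq:Ht},
\[
\wt H-\wh H=\sum_{i<j}(V_{ij}-2q_{ij})
\Big[(1-w_{ij})M_{ij}-\Theta\big(x_i-x_j,\wh F_{ij}\big)\Big].
\]
Since $|V_N-2q|\le CN^2$, it suffices to show that the bracket is
negligible. If a third particle lies within distance $\ell$ of $x_i$ or
$x_j$, then $M_{ij}$ is negligible and $\Theta(x_i-x_j,\wh F_{ij})=0$.
Otherwise $G_i=G_j=1-w_{ij}F_{ij}$, so that
$(1-w_{ij})M_{ij}=\Theta(x_i-x_j,F_{ij})$. In this case
\[
|F_{ij}-\wh F_{ij}|\le2N\ell^{-\e}e^{-R/\ell}=2N\ell^{-\e}e^{-(\log N)^2},
\]
which is negligible.
\end{proof}

\end{document}
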